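# Order-invariant two-variable logic on bounded degree: a short proof by colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grange proved that, on classes of bounded degree, every property definable in order-invariant two-variable logic, even with counting quantifiers, is first-order definable. We prove this in two short steps. First, given a proper colouring, we sort the elements by colour and eliminate the order one quantifier at a time. This needs no degree bound. Second, on bounded degree, we eliminate the colouring by choosing one that satisfies a maximal set of Hanf sentences. The only outside result needed is Hanf's theorem for unordered structures, whose short proof is included.

## 1. Introduction

Let $\mathrm C^2$ be first-order logic (FO) restricted to the variables $x,y$ and extended by the counting quantifiers $\exists^{\ge c}$, $c\ge1$. It contains the two-variable fragment $\mathrm{FO}^2$. A sentence over $\sigma\cup\{<\}$ is *order-invariant on* a class $\mathcal C$ of finite $\sigma$-structures if, on each $A\in\mathcal C$, it has the same truth value for all linear orders $<$ of $A$.

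Zeume and Harwath [13] asked whether order-invariant $\mathrm{FO}^2$ is contained in FO. Grange answered this for bounded degree.

**Theorem 1 (Grange [6]).** *Let $\mathcal C$ be a class of finite structures of bounded degree. Every $\mathrm C^2$ sentence that is order-invariant on $\mathcal C$ is equivalent on $\mathcal C$ to an FO sentence without the order.*

This statement covers both main theorems of [6], for $\mathrm{FO}^2$ and for $\mathrm C^2$. They are stated there for sentences invariant on all finite structures, but the proof uses only invariance on $\mathcal C$.

### Previous proofs

The proof in [6] splits neighbourhood types into rare and frequent ones and selects scattered occurrences of the frequent types. It arranges these in an order with $4k+4$ segments, where $k$ is the quantifier rank, and transfers that order to a second structure. It then analyses a pebble game with three invariants and six cases. Counting requires a modified construction and a second game. The journal version, by Bednarczyk and Grange [2, Section 5], follows the same plan.

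Ghasemi and Grange [5] develop this method to prove the analogous inclusion for cluster first-order logic on graphs. Aoki [1] extends their result to arbitrary relational signatures by reduction to it. I know of no proof of Theorem 1 simpler than that of [6, 2].

### What is new

The contribution is a new proof. We establish the following statement, in which no invariance is assumed.

**Theorem 2.** *For every $d$ and every $\mathrm C^2$ sentence $\varphi$ over $\sigma\cup\{<\}$, there is an FO sentence $\varphi^\dagger$ over $\sigma$ such that every finite $\sigma$-structure $A$ of degree at most $d$ has a linear order $<$ with*
$$(A,<)\models\varphi\iff A\models\varphi^\dagger .$$

Theorem 1 follows at once, since for an invariant $\varphi$ the choice of order is irrelevant.

The idea is to choose a proper colouring before choosing the order. Sorting by colour fixes the order between all adjacent elements. The only comparisons left open are between non-adjacent elements, and two variables can make little use of those.

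The proof needs no rare and frequent types, no scattered sets, no transfer between structures, and no game on ordered structures. Counting quantifiers need no separate treatment. The first step also gives the inclusion on some classes of unbounded degree (Corollary 5), which I have not seen stated before.

### Borrowed ideas

Replacing a subformula by a new unary predicate goes back to Scott [12]. Singling out the first and last few elements of each type is a standard device for two-variable logic with order; see Otto [11]. Here these elements do the job of the "universal segments" of [6]. The repeated splitting of colours resembles colour refinement [8]. Lemma 4 is in the spirit of the locality theorem of Lindell, Towsner and Weinstein [10] for local presentations. Their proof also starts from Hanf's theorem, but then uses scattered sets where we use maximality.

## 2. Conventions

Structures are finite and nonempty. Signatures are finite and may contain constants and relations of any positive arity. Two distinct elements are *adjacent* if they occur together in a tuple of some relation, not counting the order. Degree and distance refer to this graph. Adding unary predicates does not change it. In FO formulas, counting quantifiers are abbreviations.

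Let $K$ be a finite linearly ordered set. A *$K$-colouring* of $A$ is a map $\chi\colon A\to K$ that gives adjacent elements different values. We view $(A,\chi)$ as a structure with one new unary predicate per colour. A linear order on $A$ is *$\chi$-sorted* if $\chi(a)<\chi(b)$ implies $a<b$. Every colouring has a sorted order.

We use the following observation twice.

**(Q)** *For a fixed number $N$ and a fixed finite set $T$, FO can quantify over partial maps $h$ from $A$ to $T$ whose domain has at most $N$ elements.*

To do so, take a disjunction over $n\le N$ and $t_1,\dots,t_n\in T$, existentially quantify distinct $z_1,\dots,z_n$, and read "$h(u)=t$" as $\bigvee_{i:\,t_i=t}u=z_i$.

## 3. Replacing the order by a colouring

**Lemma 3.** *For every $\mathrm C^2$ sentence $\varphi$ over $\sigma\cup\{<\}$ and every $K$, there is an order-free FO sentence $\varphi^*$ such that every $K$-coloured $\sigma$-structure $(A,\chi)$ has a $\chi$-sorted order $<$ with*
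$$(A,<)\models\varphi\iff(A,\chi)\models\varphi^* .$$

**Proof.** We may assume that every order atom is $x<y$ or $y<x$. Indeed, $x<x$ is false, and constants $e,e'$ can be moved out of order atoms: $x<e$ becomes $\exists y\,(y=e\wedge x<y)$, and $e<e'$ becomes $\exists x\exists y\,(x=e\wedge y=e'\wedge x<y)$. The other cases are symmetric.

We use induction on the number of occurrences of $<$ in $\varphi$, for all $\sigma$ and $K$ simultaneously. If there are none, take $\varphi^*=\varphi$.

Otherwise, take a smallest subformula that begins with a quantifier and contains $<$. Up to exchanging $x$ and $y$, it is
$$\psi(x)=\exists^{\ge c}y\;\theta(x,y).$$
By minimality, and because there are only two variables, $\theta$ is a Boolean combination of

1. the atoms $x<y$ and $y<x$;
2. other atoms containing both $x$ and $y$;
3. order-free formulas $\beta_1,\dots,\beta_s$, each with at most one free variable.

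*Refining the colouring.* Given $(A,\chi)$, let $\alpha(a)\in\{0,1\}^s$ list the truth values of $\beta_1,\dots,\beta_s$ at $a$. Partition $A$ into *blocks* according to the value of $(\chi(a),\alpha(a))$. For every linear order on $A$:

> $(*)$ If $a,b,b'$ lie in one block, and $b,b'$ are both below $a$ or both above $a$, then $\theta(a,b)\iff\theta(a,b')$.

Indeed, formulas of kind 1 agree on the two pairs by assumption. Those of kind 2 are false on both, since distinct elements of one colour are not adjacent. Those of kind 3 agree since $\alpha(b)=\alpha(b')$.

A *tagging* is a map $g\colon A\to\{-c,\dots,c\}$ such that, within each block, each nonzero tag is used at most once, and $0$ is used only if all $2c$ nonzero tags are used. Taggings exist: in each block, hand out distinct nonzero tags until the tags or the elements run out, and tag any remaining elements $0$.

Given a tagging $g$, put
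$$\chi_g(a)=(\chi(a),\alpha(a),g(a))\ \in\ K':=K\times\{0,1\}^s\times\{-c,\dots,c\},$$
with $K'$ ordered lexicographically. Then $\chi_g$ is a $K'$-colouring, and every $\chi_g$-sorted order is $\chi$-sorted.

*Removing the order from $\psi$.* Obtain $\theta_g$ from $\theta$ by replacing each atom $u<v$ with "$\chi_g(u)<\chi_g(v)$". Let $U_g\subseteq A$ be the set defined by the order-free formula
$$\exists^{\ge c}y\,\Big(\big(y=x\ \vee\ \chi_g(y)\ne\chi_g(x)\big)\wedge\theta_g(x,y)\Big).\tag{1}$$

**Claim.** *Under every $\chi_g$-sorted order, $\psi$ defines $U_g$.*

Fix such an order and an element $a$, and call $b$ a *witness* if $\theta(a,b)$ holds. If $b=a$ or $\chi_g(b)\neq\chi_g(a)$, then $\theta(a,b)$ and $\theta_g(a,b)$ agree. So (1) counts exactly the witnesses, except that it omits those with $b\ne a$ and $\chi_g(b)=\chi_g(a)$. If no witness is omitted, then $\psi$ and (1) agree at $a$.

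Suppose a witness $b$ is omitted. Then $a$ and $b$ share a block and a tag, so that tag is $0$. The block therefore contains $c$ elements with negative tags, all below $a$, and $c$ elements with positive tags, all above $a$. By $(*)$, the $c$ of them on the same side of $a$ as $b$ are witnesses, and none of these is omitted. So $\psi$ and (1) both hold at $a$. This proves the claim.

*Applying the induction hypothesis.* Obtain $\varphi_1$ from $\varphi$ by replacing $\psi(x)$ with $U(x)$, where $U$ is a new unary predicate. It has fewer occurrences of $<$, so induction gives a sentence $\varphi_1^*$ for $\sigma\cup\{U\}$ and $K'$. For each tagging $g$ there is thus a $\chi_g$-sorted order $<_g$ with
$$(A,U_g,\chi_g)\models\varphi_1^*\iff(A,U_g,<_g)\models\varphi_1\iff(A,<_g)\models\varphi,\tag{2}$$
where the second equivalence follows from the claim. Let $\varphi^*$ say:

> there is a tagging $g$ such that $(A,U_g,\chi_g)\models\varphi_1^*$.

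This is first-order over $(A,\chi)$. A tagging is nonzero on at most $|K'|$ elements, so (Q) lets us quantify over its nonzero part. The condition of being a tagging, the colours of $\chi_g$, and the set $U_g$ are then first-order by their definitions, and we substitute the last two into $\varphi_1^*$.

If $\varphi^*$ holds, choose a tagging $g$ that witnesses it. Otherwise choose any tagging $g$. In both cases, (2) shows that $<_g$ is the required order. ∎

## 4. Removing the colouring

In a relational structure, the *$r$-ball* of $a$ is the substructure induced on the elements at distance at most $r$ from $a$, with $a$ marked. A *Hanf sentence* says "at least $m$ elements have an $r$-ball isomorphic to $\tau$", for fixed $m$, $r$ and a fixed finite marked structure $\tau$.

**Hanf's theorem** ([7, 4]; see the appendix). *On relational structures of degree at most $d$, every FO sentence is equivalent to a Boolean combination of Hanf sentences.*

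**Lemma 4.** *Let $K=\{0,\dots,d\}$. For every FO sentence $\xi$ about $K$-coloured $\sigma$-structures, there is an FO sentence $\xi^\circ$ over $\sigma$ such that every $\sigma$-structure $A$ of degree at most $d$ has a $K$-colouring $\chi$ with*
$$(A,\chi)\models\xi\iff A\models\xi^\circ .$$

**Proof.** Replacing constants by singleton unary predicates changes neither adjacency nor FO-definability, so assume that $\sigma$ is relational. Write $\xi$ as a Boolean combination of Hanf sentences $\eta_1,\dots,\eta_n$, where $\eta_i$ has parameters $m_i,r_i,\tau_i$. Call a set $I\subseteq\{1,\dots,n\}$

- *accepting* if this Boolean combination is true when exactly the $\eta_i$ with $i\in I$ are true;
- *feasible in $A$* if some $K$-colouring of $A$ satisfies every $\eta_i$ with $i\in I$, and possibly others.

Since there are $d+1$ colours and each element has at most $d$ neighbours, every proper partial colouring extends greedily to all of $A$. In particular, $\emptyset$ is feasible.

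Moreover, $I$ is feasible if and only if there is a proper partial colouring of at most $\sum_i m_i|\tau_i|$ elements under which, for each $i\in I$, at least $m_i$ elements have a fully coloured $r_i$-ball isomorphic to $\tau_i$. For "only if", restrict a colouring to the union of the required balls. For "if", extend greedily, which leaves those balls unchanged. By (Q), feasibility of $I$ is therefore expressed by an FO sentence over $\sigma$.

Let $\xi^\circ$ be the Boolean combination of these sentences that says:

> some inclusion-maximal feasible set is accepting.

Given $A$, choose a maximal feasible set $I$, taking an accepting one if there is one. Let $\chi$ witness its feasibility. By maximality, $(A,\chi)$ satisfies no $\eta_i$ with $i\notin I$. Hence
$$(A,\chi)\models\xi\iff I\text{ is accepting}\iff A\models\xi^\circ. \qquad ∎$$

**Proof of Theorem 2.** Take $K=\{0,\dots,d\}$ and $\varphi^\dagger=(\varphi^*)^\circ$. Given $A$ of degree at most $d$, Lemma 4 supplies a colouring $\chi$, and Lemma 3 then supplies an order $<$, such that
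$$A\models\varphi^\dagger\iff(A,\chi)\models\varphi^*\iff(A,<)\models\varphi. \qquad ∎$$

This also completes the proof of Theorem 1.

## 5. Further consequences

The translation $\varphi\mapsto\varphi^\dagger$ is computable, since Hanf normal forms are computable [3] and the other steps are explicit.

Because Lemma 3 makes no assumption on the degree, it also gives the following.

**Corollary 5.** *Suppose that finitely many fixed FO formulas define the colour classes of a proper colouring on every structure in $\mathcal C$. Then every $\mathrm C^2$ sentence that is order-invariant on $\mathcal C$ is equivalent on $\mathcal C$ to an FO sentence.*

**Proof.** Substitute these formulas for the colour predicates in $\varphi^*$. ∎

This applies, for example, to all bipartite graphs with a predicate marking one side. Some hypothesis on $\mathcal C$ is necessary: [2] gives a class of unbounded degree on which an $\mathrm{FO}^2$ sentence is order-invariant but has no FO equivalent.

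Finally, Theorem 2 also recovers the technical statement that the construction in [6] is designed to prove.

**Corollary 6.** *For all $\sigma,d,k$ there is $q$ with the following property. Any two $\sigma$-structures $A,B$ of degree at most $d$ that agree on FO sentences of quantifier rank at most $q$ can be ordered so as to agree on all $\mathrm C^2$ sentences with quantifier rank and counting indices at most $k$.*

**Proof.** Agreement on these $\mathrm C^2$ sentences splits the ordered structures into finitely many classes. The union of any set $T$ of classes is defined by a $\mathrm C^2$ sentence $\varphi_T$. Let $q$ bound the quantifier ranks of all the $\varphi_T^\dagger$.

Given $A$ and $B$, let $T$ consist of the classes of the orderings of $A$. Every ordering of $A$ satisfies $\varphi_T$, so $A\models\varphi_T^\dagger$, and hence $B\models\varphi_T^\dagger$. Thus some ordering of $B$ satisfies $\varphi_T$, which means that it lies in the same class as some ordering of $A$. ∎

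## Appendix: the standard proof of Hanf's theorem

This textbook argument [4, 9] is included only for completeness.

Let the sentence have quantifier rank $q$. Put $r_0=0$ and $r_{j+1}=3r_j+1$. Let $M$ bound the size of $r_q$-balls in degree at most $d$, and put $t=qM+1$. Call $A$ and $B$ equivalent if, for each $j\le q$, every isomorphism type of $r_j$-ball occurs either equally often in both or at least $t$ times in both. There are finitely many equivalence classes, each defined by a Boolean combination of Hanf sentences. It therefore suffices to show that Duplicator wins the $q$-round Ehrenfeucht–Fraïssé game on equivalent $A$ and $B$.

With $j$ rounds left, she maintains an isomorphism between the radius-$r_j$ neighbourhoods of the played tuples $\bar a,\bar b$ that sends $\bar a$ to $\bar b$. This is vacuous at the start and wins the game at the end.

Suppose that $j+1$ rounds are left, the isomorphism is $f$, and Spoiler plays $a\in A$; a move in $B$ is symmetric. Write $r=r_j$, and call an element *near* if it is within distance $2r+1$ of the played tuple in its structure. The map $f$ restricts to a bijection between the near elements of $A$ and those of $B$, and it maps their $r$-balls isomorphically.

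If $a$ is near, Duplicator plays $f(a)$ and restricts $f$. Otherwise, since there are fewer than $t$ near elements, equivalence provides an element $b\in B$ that is not near and whose $r$-ball is isomorphic to that of $a$. She plays $b$. The two new balls are disjoint from, and not adjacent to, the radius-$r$ neighbourhoods of $\bar a$ and $\bar b$ respectively. So their isomorphism combines with the restriction of $f$. ∎

## References

1. D. R. Aoki. Order-invariant CFO contains local-order-invariant FO. arXiv:2611.01501, 2026.
2. B. Bednarczyk and J. Grange. About the expressive power and complexity of order-invariance with two variables. *Logical Methods in Computer Science* 21(1), 30:1–30:28, 2025.
3. B. Bollig and D. Kuske. An optimal construction of Hanf sentences. *Journal of Applied Logic* 10, 2012. arXiv:1105.5487.
4. R. Fagin, L. Stockmeyer and M. Vardi. On monadic NP vs. monadic co-NP. *Information and Computation* 120, 78–92, 1995.
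5. F. Ghasemi and J. Grange. Order-invariant cluster first-order logic on graph classes of bounded degree. arXiv:2604.27693, 2026.
6. J. Grange. Order-invariance in the two-variable fragment of first-order logic. *CSL 2023*, LIPIcs 252, 23:1–23:19. arXiv:2207.04986.
7. W. Hanf. Model-theoretic methods in the study of elementary logic. In *The Theory of Models*, North-Holland, 1965.
8. N. Immerman and E. Lander. Describing graphs: a first-order approach to graph canonization. In *Complexity Theory Retrospective*, Springer, 1990.
9. L. Libkin. *Elements of Finite Model Theory*. Springer, 2004, Chapters 3–4.
10. S. Lindell, H. Towsner and S. Weinstein. Hanf locality and invariant elementary definability. arXiv:2507.12450, 2025.
11. M. Otto. Two variable first-order logic over ordered domains. *Journal of Symbolic Logic* 66, 685–702, 2001.
12. D. Scott. A decision method for validity of sentences in two variables. *Journal of Symbolic Logic* 27, 1962.
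13. T. Zeume and F. Harwath. Order-invariance of two-variable logic is decidable. *LICS 2016*. arXiv:1604.05843.
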